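\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\LARGE\textsc{A Stable Centaur in Four Dimensions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
\noindent
We realize the centaur geometry, which joins the static patch of dS$_2$ to an AdS$_2$ region, as an exact solution of four-dimensional Einstein gravity with a scalar and a Maxwell field. The matter obeys the dominant energy condition. The two-dimensional theory, with an arbitrary dilaton potential, is a consistent truncation, and the Kaluza--Klein modes are parametrically heavy. The four-dimensional centaur has positive specific heat, maximizes the entropy at fixed energy among spherically symmetric configurations, and has no growing modes in any multipole when the master fields vanish at the cutoff. Two obstructions explain its form. With a monotonic redshift, the dominant energy condition excludes a dS$_4$ interior. With a sphere that grows toward the boundary, no choice of scalar couplings gives a stable near-Nariai horizon.
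\end{abstract}

\section{Introduction}

A static observer in de Sitter space has no boundary on which to define a dual quantum theory. Anninos and Hofman \cite{AH} supplied one in two dimensions, by attaching half of the dS$_2$ static patch to an AdS$_2$ region. Their centaur geometry solves a dilaton gravity theory with a chosen potential, and has positive specific heat when the dilaton decreases toward the boundary. They suggested that the construction should extend to higher dimensions, with AdS$_2\times S^{d-2}$ in the ultraviolet.

Most later work has remained in two dimensions \cite{AGH,Harris,Rolph}. In higher dimensions, the null energy condition hides an inflating region from an AdS$_d$ boundary \cite{Freivogel}, and a classification of Einstein-scalar flows finds no regular centaurs \cite{KMR}. The closest positive result is due to Anninos, Galante and M\"uhlmann \cite{AGM}. They found metrics interpolating between AdS$_2\times S^2$ and dS$_4$ that satisfy the null energy condition. There the metric is prescribed and the stress tensor is read off from it, so thermodynamics and stability cannot be decided without further input. Exact embeddings of dilaton gravity in Einstein--Maxwell-dilaton theory are known for the linear potential \cite{LLL}, and general two-dimensional models have been obtained from modified theories of pure gravity \cite{Borissova}. To our knowledge it has not been shown that a centaur can be a stable solution of Einstein gravity with ordinary matter.

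In this paper we show that it can. For any smooth dilaton potential $\ell^2V(\phi)$ on $|\phi|\le1$, with $\ell$ small enough, we write down a two-derivative theory of gravity, one scalar and one Maxwell field. It obeys the dominant energy condition and has the exact solutions
\be\label{main}
ds^2=-F\,dt^2+\frac{d\phi^2}{F}+(1-\phi)\,d\Omega_2^2~,\qquad F=\ell^2\int_{\phi_h}^{\phi}d\varphi\,V(\varphi)~,
\ee
for every horizon position $\phi_h\in[-1,1)$. The first two terms are exactly the metric of \cite{AH}. For a centaur potential, the AdS$_2$ region can span an arbitrarily large redshift while the area of the sphere changes by an arbitrarily small fraction. We prove three stability properties:
\begin{itemize}
\item The specific heat of the de Sitter horizon is positive.
\item The solution saturates a nonlinear inequality between energy and horizon area, valid for time dependent spherically symmetric configurations. The deficit controls the size of the perturbation.
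\item The non-spherical perturbations have positive definite mass matrices, with masses set by the radius of the sphere. None grows when the master fields vanish at the cutoff.
\end{itemize}
As in \cite{AH,AGM}, the geometry ends at a cutoff surface. Its interior is dS$_2\times S^2$ rather than dS$_4$.

We begin by showing that the energy conditions force both of these features. We then construct the theory and study its thermodynamics, where we also find that the sphere has to shrink toward the boundary. Finally we turn to the non-spherical waves. An appendix contains the estimates for their potentials.

\section{Centaurs and spheres}

In this section we recall the two-dimensional model and ask which four-dimensional versions of it the dominant energy condition allows.

\subsection{The two-dimensional centaur}

The theory of \cite{AH} is
\be\label{2daction}
S_2=\frac{1}{16\pi G_2}\int d^2x\sqrt{-g}\,\big[(\phi_0-\phi)R-U(\phi)\big]~,\qquad U\equiv\ell^2V~,
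\ee
with equations of motion
\be\label{2deom}
\nabla_a\nabla_b\phi=\tfrac12\,U g_{ab}~,\qquad R=-U'~.
\ee
They are solved by the $(t,\phi)$ part of (\ref{main}). We have rescaled $t$ by a factor of $\ell$ relative to \cite{AH}.

By a \emph{centaur potential} we mean a smooth convex $V\ge0$ that vanishes only at $\phi=0$ and has slope close to $\pm2$ for $\pm\phi\gg\epsilon$. The example of \cite{AH} is $V=2(\sqrt{\phi^2+\epsilon^2}-\epsilon)$. One may also take $V'=\pm2$ exactly for $\pm\phi\ge\epsilon$. When $\phi_h\ll-\epsilon$,
\be
F\approx\ell^2(\phi_h^2-\phi^2)\quad(\phi<0)~,\qquad F\approx\ell^2(\phi_h^2+\phi^2)\quad(\phi>0)~.
\ee
This is half of a dS$_2$ static patch followed by half of global AdS$_2$, both of radius $1/\ell$. The redshift factor $F$ increases all the way from the horizon, which is what makes the de Sitter region the infrared.

\subsection{No room for dS$_4$}\label{dec}

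For a metric $g_{ab}dx^adx^b+r^2d\Omega_2^2$ the Einstein tensor is
\be\label{einstein}
G_{ab}=-\frac2r\nabla_a\nabla_br+g_{ab}\left[\frac{2\Box r}{r}+\frac{(\nabla r)^2-1}{r^2}\right]~,\qquad G^\theta{}_\theta=\frac{\Box r}{r}-\frac R2~.
\ee
Here and below, $\nabla_a$, $\Box$ and $R$ are two-dimensional. Take the static metric $-Fdt^2+d\lambda^2/F$, with $\lambda$ increasing away from the horizon. The energy density $\rho$ and the pressures $p_r$, $p_\perp$ satisfy
\be\label{rhop}
8\pi G(\rho+p_r)=-\frac{2Fr''}{r}~,\qquad
8\pi G(\rho-p_\perp)=\frac{1-Fr'^2}{r^2}-\frac{F''}{2}-\frac{3Fr''+2F'r'}{r}~.
\ee
The null energy condition makes $r$ concave. A sphere that shrinks away from the horizon therefore collapses at finite $\lambda$, and the AdS$_2$ region has to be cut off before that.

The dominant energy condition gives much more. Suppose that $F'\ge0$ and $r'\le0$ from the horizon up to the end of a nearly AdS$_2\times S^2$ region. By such a region we mean that, for some choice of the origin of $\lambda$,
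\be
F=\frac{\lambda^2}{L^2}+c\quad\text{on }[\lambda_0,3\lambda_0]~,\qquad |c|\le\frac{\lambda_0^2}{L^2}~,\qquad r(\lambda_0)\le(1+\delta)\,r_*~,
\ee
where $\lambda_0>0$, $r_*=r(3\lambda_0)$ and $\delta\le1/46$. We claim that
\be\label{nogo1}
r_*^2\le2L^2~,\qquad\text{and}\qquad(\nabla r)^2\le\delta^2\quad\text{for all }\lambda\le\lambda_0~.
\ee

Concavity gives $|r'|\le\delta r_*/\lambda_0$ for $\lambda\le2\lambda_0$, and $|r'|\le\delta r_*/2\lambda_0$ for $\lambda\le\lambda_0$. By the mean value theorem there is a point in $(\lambda_0,2\lambda_0)$ where $|r''|\le\delta r_*/\lambda_0^2$. At this point $F\le5\lambda_0^2/L^2$ and $F'\le4\lambda_0/L^2$, so $\rho\ge p_\perp$ requires
\be
0\le\frac1{r_*^2}-\frac{1}{L^2}+\frac{(15+8)\,\delta}{L^2}~.
\ee
This gives the first inequality. For $\lambda\le\lambda_0$ we have $F\le2\lambda_0^2/L^2$. Hence $(\nabla r)^2=Fr'^2\le\delta^2r_*^2/2L^2$, which gives the second.

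In the static patch of dS$_4$, of radius $L_4$, one has $(\nabla r)^2=1-r^2/L_4^2$. Only a collar around the horizon, of proper width about $\delta L_4$, is compatible with (\ref{nogo1}). This holds for any matter content. The remaining possibility is a sphere that varies slowly everywhere and is not much larger than the AdS$_2$ radius. We now construct such a solution.

\section{Einstein gravity with a centaur solution}

In this section we define the four-dimensional theory and show that it contains (\ref{2daction}) exactly.

\subsection{The theory}

Consider
\be\label{4daction}
S=\frac1{16\pi G}\int d^4x\sqrt{-g_4}\,\Big[R_4-2(\partial\chi)^2-2P(\chi)-Z(\chi)\,\mathcal F^2\Big]~,
\ee
with magnetic flux $\mathcal F=\mathrm{vol}(S^2)$ and no electric charge. The flux sets the unit of length.

Let $V$ be any smooth function on $[-1,1]$. Extend it smoothly to $\phi<-1$ so that it is constant for $\phi\le-2$, keeping it non-negative if it was so. Write $s=e^{-2\chi}$ and define
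\be\label{PZ}
P=\frac{1+U}{2s}-\frac{U'}{4}~,\qquad Z=\frac s2+\frac{s^2U'}{4}~,
\ee
where $U=\ell^2V$ and its derivatives are evaluated at $1-s$. These are smooth functions on the whole $\chi$ line. We take $\ell$ small enough that, for all $s>0$,
\be\label{small}
|U|\le\tfrac14~,\qquad s|U'|\le1~,\qquad(s+2)\,\mu\le2~,\qquad\text{where}\quad\mu\equiv sU''-3U'~.
\ee
This is always possible, because $U'$ vanishes for $s\ge3$. For the example of \cite{AH} it amounts to $\ell^2\lesssim\epsilon$.

The first two conditions give $P\ge1/8s$ and $Z\ge s/4$. The matter is thus a canonical scalar with a positive potential and a Maxwell field with a positive kinetic term. It obeys the dominant energy condition in every configuration.

The origin of (\ref{PZ}) can be seen at $\ell=0$, where $P=e^{2\chi}/2$ and $Z=e^{-2\chi}/2$. The theory then has Mink$_2\times S^2$ vacua of every radius, with $r^2=e^{-2\chi}$. This is the flat direction familiar from the Salam--Sezgin model \cite{SS}. It will become the two-dimensional dilaton, and the terms of order $\ell^2$ give it the potential $U$. Static solutions with $\chi\propto\log r$ are well known for exponential potentials \cite{CHM}.

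\subsection{Reduction on the sphere}

Define
\be
w(r,\chi)=r^2P+\frac{Z}{r^2}-1~.
\ee
Using (\ref{einstein}), the spherically symmetric equations of motion are
\begin{align}
2r\nabla_a\nabla_br&=-g_{ab}\big[w+(\nabla r)^2-r^2(\nabla\chi)^2\big]-2r^2\chi_a\chi_b~,\label{e1}\\
R&=\frac{2\Box r}{r}+2(\nabla\chi)^2+2P-\frac{2Z}{r^4}~,\label{e2}\\
\nabla^a(r^2\nabla_a\chi)&=\tfrac12\,\partial_\chi w~.\label{e3}
\end{align}
Subscripts on scalars denote derivatives. The Maxwell equations hold identically. We change to variables along and across the flat direction,
\be
\phi=1-r^2~,\qquad\psi=\chi+\log r~,\qquad\text{so that}\quad s=r^2e^{-2\psi}~.
\ee
Equation (\ref{e1}) becomes
\be\label{hess}
\nabla_a\nabla_b\phi=w\,g_{ab}+r^2\big[2\psi_a\psi_b-g_{ab}(\nabla\psi)^2\big]+\psi_a\phi_b+\psi_b\phi_a-g_{ab}\nabla\psi\cdot\nabla\phi~,
\ee
with trace $\Box\phi=2w$. Using this trace, (\ref{e3}) becomes
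\be\label{psieq}
\nabla^a(r^2\nabla_a\psi)=\tfrac14\,e^{2\psi}\,\partial_\psi D~,\qquad D(\phi,\psi)\equiv2e^{-2\psi}w-U(\phi)~.
\ee

The construction rests on the fact that $D$ has its global minimum at $\psi=0$. Regard it as a function of $s$ at fixed $r$:
\be
D=2sP+\frac{2sZ}{r^4}-\frac{2s}{r^2}-U(1-r^2)~.
\ee
By (\ref{PZ}) it vanishes at $s=r^2$. Moreover $\partial_s(2sP)=\mu/2$ and $\partial_s(2sZ)=2s-s^2\mu/2$, so
\be\label{dD}
\partial_sD=\frac{s-r^2}{r^4}\left[2-\frac{(s+r^2)\,\mu}{2}\right]~.
\ee
For $r^2\le2$ the bracket is at least one, by (\ref{small}). Integrating from $s=r^2$ gives
\be\label{Dbound}
D\ge\tfrac12\big(1-e^{-2\psi}\big)^2\qquad\text{for all }\psi\text{ and }r^2\le2~.
\ee

\subsection{The exact solution}

Set $\psi=0$. Equation (\ref{psieq}) holds by (\ref{dD}). Since $D=0$ we have $w=U/2$, and (\ref{hess}) is the first equation in (\ref{2deom}). In (\ref{e2}) we use $r\Box r=-w-(\nabla r)^2$ and $(\nabla\chi)^2=(\nabla r)^2/r^2$, and find
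\be
R=-\frac{U}{r^2}+2P-\frac{2Z}{r^4}=-U'~.
\ee
This is the second equation in (\ref{2deom}). The truncation $\psi=0$ is therefore consistent. It is the theory (\ref{2daction}) with $\phi_0=1$ and $G_2=G/4\pi$.

In particular the metric (\ref{main}), together with
\be
\chi=-\tfrac12\log(1-\phi)~,
\ee
solves (\ref{4daction}) for every $\phi_h$. The scalar is regular on the horizon, and its profile does not depend on $\phi_h$. One theory thus contains the whole thermal family. The strong coupling point $\phi=\phi_0$ of \cite{AH} is where the sphere collapses.

We place the cutoff at $\phi=\phi_b$, with $0<\phi_b\le\frac12$, and take $-1\le\phi_h<0$. For a centaur potential the regime of interest is
\be
\epsilon\ll|\phi_h|\ll\phi_b\ll1~.
\ee
The AdS$_2$ region then spans a redshift $\phi_b/|\phi_h|$, while the area of the sphere changes by a fraction $\phi_b$. The area is largest at the horizon, which is therefore of cosmological type. The (A)dS$_2$ radius $1/\ell$ is much larger than the sphere, in accordance with (\ref{nogo1}).

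\section{Thermodynamics and spherical stability}

In this section $V$ is a centaur potential. We treat the cutoff as a wall on which $r$ and $\chi$ are fixed, with $\phi=\phi_b$ and $\psi=0$.

\subsection{Specific heat}

The Brown--York energy \cite{BY} of the region between the wall and the horizon is
\be\label{energy}
E=\frac{r}{G}\sqrt{(\nabla r)^2}\,\Big|_b=\frac{1}{2G}\sqrt{(\nabla\phi)^2}\,\Big|_b~.
\ee
On the solution, the energy, entropy and proper temperature at the wall are
\be
E_0(\phi_h)=\frac{\sqrt{F_b}}{2G}~,\qquad S=\frac{\pi(1-\phi_h)}{G}~,\qquad T=\frac{U_h}{4\pi\sqrt{F_b}}~.
\ee
Since $\partial F_b/\partial\phi_h=-U_h$, they obey $dE_0=TdS$. The specific heat is
\be\label{heat}
C=T\frac{dS}{dT}=\frac{\pi}{G}\,\frac{U_h}{R_h-8\pi^2T^2}~,\qquad R_h=-U'(\phi_h)>0~.
\ee
As expected from the truncation, this is the finite cutoff formula of the two-dimensional theory \cite{Harris}. It reduces to that of \cite{AH} when $\phi_b\gg|\phi_h|$.

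It is positive for all $\phi_h<0<\phi_b$. Indeed, the tangent to $U$ at $\phi_h$ lies below $U$ and so reaches zero at some $\phi\le0$. Comparing areas gives $F_b>U_h^2/2R_h$, which is the statement $R_h>8\pi^2T^2$.

\subsection{An inequality between energy and area}\label{ineq}

Positive specific heat is not enough for stability, because the four-dimensional theory also contains the propagating field $\psi$. We now control it nonlinearly. The argument adapts the monotonicity of the Misner--Sharp mass \cite{Hayward} and the superpotential method for positive energy \cite{Boucher}.

Take any smooth spherically symmetric solution obeying the wall conditions. Let $\Sigma$ be a spacelike slice running from a marginal sphere $p$, where $(\nabla\phi)^2=0$ and $\phi=\phi_h\ge-1$, to the wall. Let $e$ be its unit tangent toward the wall and $n$ its unit normal. We assume that $p$ is the first marginal sphere and that $r$ decreases toward the wall, so that $\phi_e>|\phi_n|$ away from $p$. Then $E$ is conserved, and
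\be\label{penrose}
4G^2\big[E^2-E_0(\phi_h)^2\big]\ \ge\ \int_\Sigma dl\,\Big[\tfrac12\big(1-e^{-2\psi}\big)^2\phi_e+2e^{-2\chi}\big(\phi_e-|\phi_n|\big)\big(\psi_e^2+\psi_n^2\big)\Big]~.
\ee

To prove this, define
\be
\mathcal M=e^{-2\psi}(\nabla\phi)^2-\int_0^\phi d\varphi\,U(\varphi)~.
\ee
Contracting (\ref{hess}) with $\nabla^b\phi$ gives
\be\label{dM}
\nabla_a\mathcal M=D\,\phi_a+2e^{-2\chi}\big[2\psi_a\,\nabla\psi\cdot\nabla\phi-\phi_a(\nabla\psi)^2\big]~.
\ee
Along the wall $\phi$ and $\psi$ are constant. Hence so is $\mathcal M$, and with it $E$. Along $\Sigma$ the bracket equals
\be
\phi_e(\psi_e^2+\psi_n^2)-2\phi_n\psi_e\psi_n\ \ge\ \big(\phi_e-|\phi_n|\big)\big(\psi_e^2+\psi_n^2\big)~.
\ee
The change in $\mathcal M$ from $p$ to the wall is $4G^2E^2-\int_{\phi_h}^{\phi_b}U$, which is the left side of (\ref{penrose}). Integrating (\ref{dM}) and using (\ref{Dbound}) completes the proof.

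It follows that $E\ge E_0(\phi_h)$, with equality only if $\psi$ and $\psi_n$ vanish on $\Sigma$, that is, only for the centaur. If the first marginal sphere has $r^2>2$, we stop the integration at $r^2=2$ and obtain $E\ge E_0(-1)$. Since $E_0$ increases with the area, the centaur has the largest entropy among these configurations at any given energy below $E_0(-1)$. Together with $C>0$, the inequality also makes the centaur a local minimum of $E-TS$. We do not claim that this canonical minimum is global.

The inequality persists under time evolution. Write the two-dimensional metric as $-\Omega^2du\,dv$, with $v$ increasing toward the wall. On $\Sigma\setminus\{p\}$ we have $\phi_v>0$ and $\phi_u<0$. Every ray of constant $u$ in the future domain of dependence of $\Sigma$ and the wall starts on $\Sigma$. Along it, (\ref{e1}) gives
\be
\partial_v\big(r_v/\Omega^2\big)=-r\chi_v^2/\Omega^2\le0~,\qquad\partial_v\phi_u=-\tfrac12\Omega^2w~.
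\ee
The first relation preserves $\phi_v>0$, and hence $r^2\le2$. Then $2w=e^{2\psi}(U+D)\ge0$, and the second preserves $\phi_u<0$. Thus (\ref{penrose}) holds, with the same left side, on every slice from $p$ to the wall in this domain, as long as the solution is smooth. A small initial deficit keeps $\psi$ small in this norm. The same bound applies to any later slice of the same type whose marginal sphere is at least as large as $p$.

\subsection{Why the sphere must shrink}\label{grow}

One might prefer a sphere that grows toward the boundary, as it does for near-extremal black holes and in the SYK model. In pure dilaton gravity the dS$_2$ horizon then has negative specific heat \cite{AH,Harris}. We show that scalar matter cannot repair this.

Allow any number of scalars in (\ref{4daction}), with a positive target space metric and arbitrary $P$ and $Z$. Take a static solution, in the coordinates of section \ref{dec}, with a non-degenerate horizon at $\lambda=0$ and $r'>0$ from there to the wall. Following \cite{WY}, call it stable if it is a local minimum of $E-TS$ among time-symmetric data that obey the constraint and have the same boundary values. The energy (\ref{energy}) has the opposite sign for this orientation. We claim that stability requires
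\be\label{nogo2}
R_h\ \le\ \frac{F'r'}{r}\bigg|_h+8\pi^2T^2\,\frac{(r^2)'_h}{(r^2)'_b}~.
\ee

With $h=(\nabla r)^2$, the constraint reads
\be
\partial_r(rh)=-w-r^2h\,|\partial_r\chi|^2~.
\ee
Keep the scalars fixed as functions of $r$. The constraint is then linear in $h$. Its homogeneous solution is $rh\propto r'$, because $r''=-r|\chi'|^2$ on the background. With $B(\lambda)=F\,(r^2)'$, the data
\be
rh=\tfrac12\,r'\,\big[B(\lambda)-B(\lambda_*)\big]
\ee
therefore solve it, and have their horizon at a small $\lambda_*>0$. Their energy and entropy are
\be
E=-\frac1{2G}\sqrt{(r^2)'_b\,\big[B_b-B(\lambda_*)\big]}~,\qquad S=\frac{\pi r(\lambda_*)^2}{G}~.
\ee
Expand using $F=F'_h\lambda-R_h\lambda^2/2+\dots$ and $T=F'_h/(4\pi\sqrt{F_b})$. The linear term cancels, leaving
\be
\delta(E-TS)=\frac{\lambda_*^2\,(r^2)'_h}{8G\sqrt{F_b}}\left[\frac{F'(r^2)''}{(r^2)'}\bigg|_h-R_h+8\pi^2T^2\,\frac{(r^2)'_h}{(r^2)'_b}\right]+O(\lambda_*^3)~.
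\ee
Since $r''\le0$ we have $(r^2)''\le2r'^2$, and (\ref{nogo2}) follows. As a check, for Schwarzschild--AdS$_4$ of radius $L$ with a distant wall it becomes $r_h\ge L/\sqrt3$, the known threshold.

A near-Nariai horizon has $F'r'/r\ll R_h$. Moving the wall out through an AdS$_2$ region with a linearly growing dilaton sends the last term of (\ref{nogo2}) to zero. The bound is then violated, whatever the couplings. The unusual sign of the dilaton in \cite{AH} is thus necessary in this whole class of theories.

\section{Kaluza--Klein waves}\label{waves}

In this section we study the modes that are absent from the two-dimensional model. The spherical one is $\psi$. Linearizing (\ref{psieq}) with the help of (\ref{dD}) gives
\be
\nabla^a(r^2\nabla_a\psi)=(2-r^2\mu)\,\psi~.
\ee
By (\ref{small}), its squared mass is at least $1/r^2$.

For the multipoles $j\ge1$ we use the master equations of Jansen, Rostworowski and Rutkowski \cite{JRR}. They showed that the gauge invariant linear perturbations of a static, spherically symmetric Einstein--Maxwell-scalar solution are determined by master fields obeying
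\be\label{master}
\frac1{r^2}\nabla^a(r^2\nabla_a\Phi)=W\,\Phi~.
\ee
Here $W$ is an explicit real symmetric matrix, of size three in the scalar sector and size two in the vector sector. For $j=1$ the last component, which is gravitational, decouples and does not propagate, and it is to be dropped.

Let $k^2=j(j+1)$ and $\kappa^2=k^2-2$. In appendix \ref{app} we show that on our solutions
\be\label{Wexp}
r^2W=M+O(\ell^2k)~,
\ee
uniformly in $j$, in $\phi_h$ and in position, where
\be\label{Ms}
M_{\rm scalar}=\begin{pmatrix}k^2+2&-\sqrt2\,k&0\\-\sqrt2\,k&k^2+2&-\sqrt2\,\kappa\\0&-\sqrt2\,\kappa&k^2-2\end{pmatrix},\qquad
M_{\rm vector}=\begin{pmatrix}k^2+2&-\sqrt2\,\kappa\\-\sqrt2\,\kappa&k^2-2\end{pmatrix}.
\ee
The characteristic polynomial of $M_{\rm scalar}-k^2$ is $x(x^2-2x-4k^2)$, and that of $M_{\rm vector}-k^2$ is $x^2-2k^2$. For $j\ge2$ the eigenvalues are therefore
\be
\text{scalar:}\quad j(j-1)~,\ \ j(j+1)~,\ \ (j+1)(j+2)~;\qquad\quad\text{vector:}\quad k^2\pm\sqrt2\,k~.
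\ee
For $j=1$ they are $2$ and $6$ in the scalar sector, and $4$ in the vector sector. All of them are at least $k^2/3$. Hence, for $\ell$ below a threshold that depends only on $V$,
\be\label{gap}
W\ \ge\ \frac{j(j+1)}{4r^2}\qquad\text{for every }j\ge1~.
\ee

We impose $\Phi=0$ at the cutoff. This is the finite cutoff version of the normalizable boundary condition for a heavy field in AdS$_2$. Suppose there were a mode $e^{-i\omega t}\Phi(\phi)$ with $\mathrm{Im}\,\omega>0$, regular on the future horizon. There $|\Phi|$ vanishes as $(\phi-\phi_h)^{\mathrm{Im}\,\omega/U_h}$. We may thus multiply (\ref{master}) by $r^2\Phi^\dagger$ and integrate by parts without boundary terms:
\be
\omega^2\int_{\phi_h}^{\phi_b}d\phi\,\frac{r^2|\Phi|^2}{F}=\int_{\phi_h}^{\phi_b}d\phi\,r^2\Big(F\,|\partial_\phi\Phi|^2+\Phi^\dagger W\Phi\Big)~.
\ee
The right side is positive by (\ref{gap}), so $\omega$ is real, a contradiction. There are no growing modes. The same argument applies to $\psi$.

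In units of the AdS$_2$ curvature scale, all these masses are at least of order $1/\ell$. The two-dimensional model is thus a low energy description as well as a consistent truncation.

\section{Discussion}

We close with some comments on the scope of the construction and on what remains open.

\subsection{Other flows and light probes}

The truncation and the bound (\ref{gap}) use neither the sign nor the convexity of $V$. They apply, for instance, to smoothed versions of the double interpolating geometries of \cite{Harris}, after reflecting and rescaling the dilaton. Those geometries are consistent with section \ref{grow}, because their horizon lies in an AdS$_2$ region.

Light probes can also be lifted exactly. A four-dimensional test field with Lagrangian $-\frac12e^{2\chi}[(\partial\Psi)^2+m^2\Psi^2]$ has an s-wave obeying the two-dimensional Klein--Gordon equation, since $r^2e^{2\chi}=1$ on our solutions. The wave equation studied in \cite{AH} therefore holds unchanged in four dimensions.

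\subsection{Future directions}

Our analysis is classical. The couplings (\ref{PZ}) are chosen to produce a given $V$, and we do not know whether a centaur potential arises in a string compactification. The mechanism suggests where to look: it needs a Mink$_2\times S^2$ vacuum whose flat direction is weakly lifted.

For non-spherical modes our result is linear, and the boundary condition is imposed on the master fields. Fixing the induced metric on the wall is a different problem, which can have instabilities of its own \cite{AKMS}. We have not addressed it.

Finally, a centaur with a dS$_4$ interior must give up one of the hypotheses of section \ref{dec}. It has to be non-static or non-spherical, violate the dominant energy condition, or have a redshift that is not monotonic. It would be interesting to know whether any of these options admits a stable solution.

\appendix

\section{Master potentials}\label{app}

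We derive (\ref{Wexp}) from equations (3.9)--(3.14) of \cite{JRR}. That paper uses an electric field $a'$ and the Lagrangian $R-2\Lambda-\eta(\partial\chi)^2-\frac14\hat Z\mathcal F^2-\hat V$. We have added hats to distinguish its couplings from ours. Electric-magnetic duality maps our solution to its background with
\be
n=2~,\quad K=1~,\quad\eta=2~,\quad\zeta=1~,\quad f=F~,\quad S=r~,
\ee
\be
\hat V+2\Lambda=2P~,\qquad\hat Z=\frac4Z~,\qquad\hat Za'^2=\frac{4Z}{r^4}~.
\ee
Primes on $\hat V$, $\hat Z$ and $\mathcal V\equiv-2\hat V'+a'^2\hat Z'$ denote $\chi$ derivatives. Other primes are radial.

On $-1\le\phi\le\frac12$ the functions $r$, $1/r$, $r'$, $1/r'$ and $\chi'$ are bounded. From (\ref{main}) and (\ref{PZ}), the quantities $f$, $f'$, $\mathcal V$ and $\mathcal V'$ are $O(\ell^2)$, and
\be\label{values}
r^2\hat Za'^2=2+O(\ell^2)~,\qquad\hat Z'/\hat Z=2+O(\ell^2)~,\qquad\hat Z''/\hat Z=4+O(\ell^2)~.
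\ee
The implied constants depend only on $V$ and its first three derivatives. The only $k$-dependent denominator in the potentials is
\be
\mathcal D=2k^2-2r'(2fr'-rf')=2k^2+O(\ell^2)~.
\ee

Apart from the terms listed below, every term of $W$ contains a factor of $f$, $f'$, $\mathcal V$ or $\mathcal V'$. Its coefficient is bounded on the diagonal, and grows at most linearly in $k$ off the diagonal. Such terms contribute $O(\ell^2k)$. With $\mathcal D$ replaced by $2k^2$, which costs an error of the same order, the remaining terms are
\be
W_{11}=\frac{k^2}{r^2}+\hat Za'^2~,\qquad W_{22}=\frac{k^2-2}{r^2}~,\qquad W_{12}=-\frac{\kappa\sqrt{\hat Z}\,a'}{r}~,
\ee
in both sectors. In the scalar sector there are also
\be
W_{00}=\frac{k^2}{r^2}+\frac{a'^2\hat Z'^2}{4\hat Z}~,\qquad W_{01}=-\frac{k\sqrt{\hat Z}\,a'}{2r}\,\frac{\hat Z'}{\hat Z}~,\qquad W_{02}=0~.
\ee
Inserting (\ref{values}), with the sign of the charge chosen so that $a'>0$, gives (\ref{Ms}).

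\begin{thebibliography}{99}

\bibitem{AH} D.~Anninos and D.~M.~Hofman, ``Infrared realization of dS$_2$ in AdS$_2$,'' arXiv:1703.04622.

\bibitem{AGH} D.~Anninos, D.~A.~Galante and D.~M.~Hofman, ``De Sitter horizons \& holographic liquids,'' arXiv:1811.08153.

\bibitem{Harris} D.~Anninos and E.~Harris, ``Interpolating geometries and the stretched dS$_2$ horizon,'' arXiv:2209.06144.

\bibitem{Rolph} A.~Rolph, ``Bisecting centaurs: two-dimensional dS holography from one-dimensional $T\bar T$,'' arXiv:2612.37783.

\bibitem{Freivogel} B.~Freivogel, V.~E.~Hubeny, A.~Maloney, R.~C.~Myers, M.~Rangamani and S.~Shenker, ``Inflation in AdS/CFT,'' hep-th/0510046.

\bibitem{KMR} E.~Kiritsis, S.~Morales-Tejera and C.~Rosen, ``de Sitter versus Anti de Sitter flows and the (super)gravity landscape: Part II,'' arXiv:2510.12373.

\bibitem{AGM} D.~Anninos, D.~A.~Galante and B.~M\"uhlmann, ``Finite features of quantum de Sitter space,'' arXiv:2206.14146.

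\bibitem{LLL} Y.-Z.~Li, S.-L.~Li and H.~L\"u, ``Exact embeddings of JT gravity in strings and M-theory,'' arXiv:1804.09742.

\bibitem{Borissova} J.~Borissova, ``All $2D$ generalised dilaton theories from $d\geq4$ gravities,'' arXiv:2603.06786.

\bibitem{SS} A.~Salam and E.~Sezgin, ``Chiral compactification on Minkowski$\,\times S^2$ of $N=2$ Einstein--Maxwell supergravity in six dimensions,'' Phys.\ Lett.\ B {\bf 147}, 47 (1984).

\bibitem{CHM} K.~C.~K.~Chan, J.~H.~Horne and R.~B.~Mann, ``Charged dilaton black holes with unusual asymptotics,'' gr-qc/9502042.

\bibitem{BY} J.~D.~Brown and J.~W.~York, ``Quasilocal energy and conserved charges derived from the gravitational action,'' gr-qc/9209012.

\bibitem{Hayward} S.~A.~Hayward, ``Gravitational energy in spherical symmetry,'' gr-qc/9408002.

\bibitem{Boucher} W.~Boucher, ``Positive energy without supersymmetry,'' Nucl.\ Phys.\ B {\bf 242}, 282 (1984).

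\bibitem{WY} B.~F.~Whiting and J.~W.~York, ``Action principle and partition function for the gravitational field in black hole topologies,'' Phys.\ Rev.\ Lett.\ {\bf 61}, 1336 (1988).

\bibitem{JRR} A.~Jansen, A.~Rostworowski and M.~Rutkowski, ``Master equations and stability of Einstein-Maxwell-scalar black holes,'' arXiv:1909.04049.

\bibitem{AKMS} T.~Andrade, W.~R.~Kelly, D.~Marolf and J.~E.~Santos, ``On the stability of gravity with Dirichlet walls,'' arXiv:1504.04457.

\end{thebibliography}

\end{document}
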